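\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb,bbm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Occupation measures of Volterra processes without sewing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Friesen's theorem on the space-time regularity of weighted occupation measures of Volterra It\^o processes with possibly degenerate noise. The original proof rests on the stochastic sewing lemma. We use instead a moment inequality that follows from two applications of the ordinary chain rule and H\"older's inequality, and that involves no partitions, Riemann sums or martingale differences. We obtain the theorem with a stronger conclusion, and the parameter that balances spatial against temporal regularity may range over $(0,1)$ instead of $(0,1/2)$.
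\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}

The occupation measure of a process records how much time it spends in each region, and it is smooth when the process is hard to predict over short times. For Gaussian processes, this principle is expressed by Berman's local non-determinism \cite{Ber}. Joint regularity in space and time is the basis of pathwise regularisation by noise \cite{CG}. It was established for Gaussian processes in \cite{HP}, for Volterra L\'evy processes in \cite{HL}, and for perturbations of fractional Brownian motion in \cite{BLM}.

Friesen \cite{Fr} extended this theory to Volterra It\^o processes
\begin{equation}\label{eq:X}
 X_t = g(t) + \int_0^t K_b(t,s)b_s \dd s + \int_0^t K_\sigma(t,s)\sigma_s \dd B_s ,
\end{equation}
a class that includes solutions of stochastic Volterra equations with H\"older coefficients. The noise may degenerate, and its strength is measured by a process $\rho$ with values in $[0,1]$. His main theorem \cite[Theorem 3.3]{Fr} states that the weighted occupation measure
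\begin{equation}\label{eq:ell}
 \ell^\delta_t(A) = \int_0^t \rho_r^\delta\, \1_A(X_r) \dd r, \qquad A \in \mathcal B(\R^d),
\end{equation}
is H\"older continuous in time with values in a Fourier--Lebesgue space.

The proof in \cite{Fr} first estimates conditional expectations of the Fourier transform of \eqref{eq:ell}, using an auxiliary functional of Euler approximations whose step varies along the time integral. It then passes to $L^p$-norms by L\^e's stochastic sewing lemma \cite{Le}, and identifies the sewn process through the uniqueness part of that lemma. The sewing lemma has a compact proof in \cite[Section 2]{Bu}, which applies Burkholder's inequality on every dyadic scale and sums over the scales. A related inequality for stationary sequences is given in \cite{PUW}.

\subsection{Regularity of occupation measures via the chain rule}

We show that a single time scale is enough and that no martingale decomposition is needed. Let $F$ be progressively measurable with $|F|\le 1$, and let $\theta_p(v)$ be the largest $L^p$-norm of a prediction of $F$ made $v$ units of time in advance. Differentiating $|\int_s^t F_r\dd r|^p$ twice, we find for $p\ge2$ and every lag $h$ that
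\begin{equation}\label{eq:intro}
 \Big\| \int_s^t F_r \dd r \Big\|_{L^p(\Omega)} \le 3p \Big( h + \frac{t-s}{h} \int_0^h \theta_p(v) \dd v \Big).
\end{equation}
We apply this to $F_r=\rho_r^\delta \mathrm e^{\mathrm i\langle \xi,X_r\rangle}$, for which $\theta_p$ is estimated by freezing the coefficients of \eqref{eq:X}. The additive term $h$ is dominated by the error from freezing the weight, which is present anyway. One choice of $h$ therefore gives the Fourier decay of \cite{Fr} without loss. Beyond basic properties of Brownian integrals, we use only Kolmogorov's criterion for scalar processes.

Expanding $|x|^p$ along partial sums and then conditioning is a classical device for weakly dependent sequences, see Rio \cite{Rio} and Dedecker and Doukhan \cite{DD}. In their inequalities the conditional expectations appear under a square root, which would lose decay in $\xi$. We stop the expansion at lag $h$, and this makes \eqref{eq:intro} linear in $\theta_p$. The freezing estimate and the exponent in our choice of $h$ are those of \cite{Fr}, and we prove the estimate in full. The idea of freezing goes back to \cite{FP}, see also \cite{Ro}. Measuring H\"older regularity at each frequency separately follows \cite{CG}.

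\subsection{Structure of the work}

Section 2 fixes the notation and proves \eqref{eq:intro}. Section 3.1 contains the main theorem, its proof, and its consequence for self-intersection measures. Section 3.2, which is not needed for the main theorem, recovers the variant for $\delta=0$ from \cite[Remark 3.4]{Fr} and improves it for non-degenerate noise. The results of \cite{Fr} on marginal laws and self-interacting equations are not considered here.

\section{Preliminaries}

\subsection{Function spaces and notation}

Fix $T>0$ and a filtered probability space $(\Omega,\F,(\F_t)_{t\in[0,T]},\P)$ with the usual conditions. We abbreviate $\E_u=\E[\,\cdot\,|\,\F_u]$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and set $0^0=1$. Constants hidden in $\lesssim$ may depend on $T$ and on the constants and exponents in the hypotheses, but not on time variables, lags or frequencies.

For a finite measure $\mu$ on $\R^d$, let $\widehat\mu(\xi)=\int \mathrm e^{\mathrm i\langle\xi,x\rangle}\mu(\mathrm dx)$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, the Fourier--Lebesgue space $\F L_q^\kappa(\R^d)$ consists of the tempered distributions $f$ for which $\widehat f$ is a function and
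\[
 \|f\|_{\F L_q^\kappa}=\|\langle\cdot\rangle^\kappa \widehat f\|_{L^q(\R^d)}<\infty .
\]
For a Banach space $E$, the H\"older space $C^\gamma([0,T];E)$ is normed by $\sup_t\|f_t\|_E+[f]_\gamma$, where $[f]_\gamma=\sup_{s<t}(t-s)^{-\gamma}\|f_t-f_s\|_E$.

We use two textbook facts, valid for $p\in[2,\infty)$. The Burkholder--Davis--Gundy inequality \cite[Chapter IV]{RY} and Minkowski's inequality give, for a Brownian motion $B$ and progressively measurable $\Phi$,
\begin{equation}\label{eq:BDG}
 \Big\|\int_u^r\Phi_z\dd B_z\Big\|_p\lesssim\Big(\int_u^r\|\Phi_z\|_p^2\dd z\Big)^{1/2}.
\end{equation}
Kolmogorov's criterion \cite[Appendix A]{FV} states that, for a continuous complex-valued process $Y$, $\alpha\in(0,1]$ and $0<\gamma<\alpha-1/p$,
\begin{equation}\label{eq:Kolmogorov}
 \big\|[Y]_\gamma\big\|_p\le C(T,p,\alpha,\gamma)\,\sup_{s<t}\frac{\|Y_t-Y_s\|_p}{(t-s)^\alpha}.
\end{equation}

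\subsection{Moments of time integrals}

Let $F:\Omega\times[0,T]\longrightarrow\C$ be progressively measurable with $|F|\le1$, and define
\[
 \theta_p(v)=\sup_{u\in[0,T-v]}\|\E_uF_{u+v}\|_p,\qquad v\in(0,T].
\]
By the tower property and Jensen's inequality, $\theta_p$ is non-increasing in $v$. Moreover, $\theta_{p/2}\le\theta_p\le1$.

\begin{Proposition}\label{prop:moment}
Let $p\in[2,\infty)$, $0\le s<t\le T$, $\tau=t-s$ and $h\in(0,T]$. Then
\begin{align}
 \Big\|\int_s^tF_r\dd r\Big\|_p
 &\le 2p\,\tau\,\theta_p(h)+2p\Big(\tau\int_0^h\theta_{p/2}(v)\dd v\Big)^{1/2}\label{eq:moment1}\\
 &\le 3p\Big(h+\frac{\tau}{h}\int_0^h\theta_p(v)\dd v\Big).\label{eq:moment2}
\end{align}
\end{Proposition}

\begin{proof}
Taking real or imaginary parts does not increase $\theta_p$ or $\theta_{p/2}$. It thus suffices to prove \eqref{eq:moment1} for real $F$, with $p$ in place of $2p$. Put
\[
 S_r=\int_s^rF_u\dd u,\qquad N=\sup_{r\in[s,t]}\|S_r\|_p\le\tau,\qquad \psi(x)=|x|^{p-2}x,
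\]
and assume $N>0$. Since $S$ has Lipschitz paths and $\psi$ is $C^1$, the chain rule gives, for $r\in[s,t]$ and $r'=\max\{s,r-h\}$,
\[
 |S_r|^p=p\int_s^r\psi(S_u)F_u\dd u,\qquad
 \psi(S_r)=\psi(S_{r'})+(p-1)\int_{r'}^r|S_u|^{p-2}F_u\dd u .
\]
Multiply the second identity by $F_r$, take expectations, and condition. This yields
\begin{align*}
 \E[\psi(S_r)F_r]
 &=\E\big[\psi(S_{r'})\,\E_{r'}F_r\big]+(p-1)\int_{r'}^r\E\big[|S_u|^{p-2}F_u\,\E_uF_r\big]\dd u\\
 &\le N^{p-1}\theta_p(h)+(p-1)N^{p-2}\int_0^h\theta_{p/2}(v)\dd v,
\end{align*}
by H\"older's inequality, $|F_u|\le1$, and the fact that $S_{r'}=0$ unless $r'=r-h$. Insert this into the first identity, take the supremum over $r$, and divide by $N^{p-2}$ to get
\[
 N^2\le p\,\tau\,\theta_p(h)\,N+p^2\tau\int_0^h\theta_{p/2}(v)\dd v .
\]
Since $N^2\le xN+y^2$ with $x,y\ge0$ implies $N\le x+y$, we obtain \eqref{eq:moment1}. For \eqref{eq:moment2}, let $\bar\theta=h^{-1}\int_0^h\theta_p(v)\dd v$ and use $\theta_p(h)\le\bar\theta$, $\theta_{p/2}\le\theta_p$ and $2(\tau h\bar\theta)^{1/2}\le h+\tau\bar\theta$.
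\end{proof}

\section{Volterra It\^o processes}

\subsection{Regularity of weighted occupation measures}

We work in the setting of \cite[Section 3.1]{Fr}. In \eqref{eq:X}, $B$ is an $m$-dimensional $(\F_t)$-Brownian motion and $g$ is $\F_0\otimes\mathcal B([0,T])$-measurable with values in $\R^d$. The coefficients $b$ and $\sigma$ are progressively measurable with values in $\R^n$ and $\R^{k\times m}$. The kernels $K_b$ and $K_\sigma$ are deterministic and measurable with values in $\R^{d\times n}$ and $\R^{d\times k}$. For each $t$, the integral $\int_0^t(|K_b(t,s)b_s|+|K_\sigma(t,s)\sigma_s|^2)\dd s$ is a.s.\ finite, and $X$ is taken progressively measurable.

Let $p\in[2,\infty)$, $\gamma_b,\gamma_\sigma,\alpha_b,\alpha_\sigma\ge0$ and $H,C,c>0$. The following conditions are required for all $0\le s<t\le T$.
\begin{enumerate}
\item[(A1)] The kernels satisfy
\[
 \int_s^t|K_b(t,r)|\dd r\le C(t-s)^{\gamma_b},\qquad \int_s^t|K_\sigma(t,r)|^2\dd r\le C(t-s)^{2\gamma_\sigma}.
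\]
\item[(A2)] The coefficients satisfy
\[
 \|b_t-\E_sb_t\|_p\le C(t-s)^{\alpha_b},\qquad\|\sigma_t-\sigma_s\|_p\le C(t-s)^{\alpha_\sigma}.
\]
\item[(A3)] For a progressively measurable process $\rho$ with values in $[0,1]$ and every $\xi\in\R^d$,
\[
 \int_s^t|\sigma_s^\top K_\sigma(t,r)^\top\xi|^2\dd r\ge c\,(t-s)^{2H}\rho_s^2\,|\xi|^2\quad\text{a.s.}
\]
\end{enumerate}
Set $\zeta=\min\{\alpha_b+\gamma_b,\ \alpha_\sigma+\gamma_\sigma\}$ and $\ell^\delta_{s,t}=\ell^\delta_t-\ell^\delta_s$.

\begin{Theorem}\label{thm:main}
Assume (A1)--(A3) and $H<\zeta$. Let $\chi\in[0,1]$, $\eta\in(0,1)$ and $\delta\in[0,\eta/H]$ be such that
\begin{equation}\label{eq:rho1}
 \|\rho_t-\rho_s\|_p\le C(t-s)^\chi,\qquad 0\le s<t\le T,
\end{equation}
and
\begin{equation}\label{eq:rho2}
 \sup_{t\in[0,T]}\E\big[\rho_t^{p(\delta-\eta/H)}\big]<\infty .
\end{equation}
Put
\[
 \kappa_*=\frac1{\zeta+\eta}\min\Big\{(1\wedge\delta)\chi\Big(1+\frac\eta H\Big),\ \eta\Big(\frac\zeta H-1\Big)\Big\}.
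\]
Then
\begin{equation}\label{eq:Fourier}
 \big\|\widehat\ell^\delta_{s,t}(\xi)\big\|_p\lesssim\langle\xi\rangle^{-\kappa_*}(t-s)^{1-\eta},\qquad \xi\in\R^d,\quad 0\le s<t\le T,
\end{equation}
and for all $q\in[1,p]$, $0<\gamma<1-\eta-1/p$ and $\kappa<\kappa_*-d/q$,
\begin{equation}\label{eq:regularity}
 \ell^\delta\in L^p\big(\Omega,\P;C^\gamma([0,T];\F L_q^\kappa(\R^d))\big).
\end{equation}
\end{Theorem}

\begin{proof}
Fix $\xi\in\R^d$ and let $F_r=\rho_r^\delta\mathrm e^{\mathrm i\langle\xi,X_r\rangle}$, so that $\widehat\ell^\delta_{s,t}(\xi)=\int_s^tF_r\dd r$. Since $|F|\le1$, the bound \eqref{eq:Fourier} is trivial for $|\xi|\le1$. In Steps 1 and 2 we assume $|\xi|\ge1$ and write $\beta=(1\wedge\delta)\chi\in[0,1]$.

\textit{Step 1: Freezing the coefficients.} Let $0\le u<r\le T$ and $v=r-u$. Choose a jointly measurable version of $z\mapsto\E_ub_z$ and write $X_r=U+V+R$, where
\begin{align*}
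 V&=\int_u^rK_\sigma(r,z)\sigma_u\dd B_z,\\
 R&=\int_u^rK_b(r,z)(b_z-\E_ub_z)\dd z+\int_u^rK_\sigma(r,z)(\sigma_z-\sigma_u)\dd B_z .
\end{align*}
By \eqref{eq:X}, the remaining term $U$ is $\F_u$-measurable. Minkowski's inequality, \eqref{eq:BDG}, (A1) and (A2) give
\[
 \|R\|_p\lesssim v^{\alpha_b+\gamma_b}+v^{\alpha_\sigma+\gamma_\sigma}\lesssim v^\zeta .
\]
Given $\F_u$, the variable $\langle\xi,V\rangle$ is centred Gaussian, and by (A3) its variance is at least $c\rho_u^2|\xi|^2v^{2H}$. Comparing $F_r$ with $\rho_u^\delta\mathrm e^{\mathrm i\langle\xi,U+V\rangle}$, we therefore get
\begin{equation}\label{eq:freeze}
 |\E_uF_r|\le\E_u|\rho_r^\delta-\rho_u^\delta|+|\xi|\,\E_u|R|+\rho_u^\delta\exp\big(-\tfrac c2\rho_u^2|\xi|^2v^{2H}\big).
\end{equation}
We have $|\rho_r^\delta-\rho_u^\delta|\lesssim|\rho_r-\rho_u|^{1\wedge\delta}$, so \eqref{eq:rho1} and Jensen's inequality bound the first term by a multiple of $v^\beta$ in $L^p$. For the last term we use $\mathrm e^{-cx^2/2}\lesssim x^{-\eta/H}$ and \eqref{eq:rho2}. Hence
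\begin{equation}\label{eq:theta}
 \theta_p(v)\lesssim v^\beta+|\xi|v^\zeta+|\xi|^{-\eta/H}v^{-\eta}.
\end{equation}

\textit{Step 2: Fourier decay.} Let $\tau=t-s$ and choose
\begin{equation}\label{eq:a}
 h=\tau|\xi|^{-a},\qquad a=\frac{1+\eta/H}{\zeta+\eta},\qquad\text{so that}\quad a\zeta-1=\frac\eta H-a\eta=\frac{\eta(\zeta/H-1)}{\zeta+\eta}.
\end{equation}
As $\eta<1$, inserting \eqref{eq:theta} into \eqref{eq:moment2} gives
\begin{align*}
 \big\|\widehat\ell^\delta_{s,t}(\xi)\big\|_p
 &\lesssim h+\tau\big(h^\beta+|\xi|h^\zeta+|\xi|^{-\eta/H}h^{-\eta}\big)\\
 &\lesssim\tau^{1-\eta}\big(|\xi|^{-a}+|\xi|^{-a\beta}+|\xi|^{1-a\zeta}+|\xi|^{a\eta-\eta/H}\big).
\end{align*}
Since $\beta\le1$ and $\kappa_*=\min\{a\beta,a\zeta-1\}$, each of the four powers is at most $|\xi|^{-\kappa_*}$. This proves \eqref{eq:Fourier}.

\textit{Step 3: Space-time regularity.} The scalar process $t\mapsto\widehat\ell^\delta_t(\xi)$ has Lipschitz paths. Its seminorm $M(\xi)=[\widehat\ell^\delta_\cdot(\xi)]_\gamma$ is thus a countable supremum and jointly measurable in $(\omega,\xi)$. By \eqref{eq:Kolmogorov} and \eqref{eq:Fourier}, $\|M(\xi)\|_p\lesssim\langle\xi\rangle^{-\kappa_*}$. For every $\omega$ and all $s<t$,
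\[
 \|\ell^\delta_{s,t}\|_{\F L_q^\kappa}\le(t-s)^\gamma\,\|\langle\cdot\rangle^\kappa M\|_{L^q(\R^d)} .
\]
Since $q\le p$ and $(\kappa_*-\kappa)q>d$, Minkowski's inequality yields
\[
 \Big\|\,\|\langle\cdot\rangle^\kappa M\|_{L^q(\R^d)}\Big\|_p\le\Big(\int_{\R^d}\langle\xi\rangle^{\kappa q}\|M(\xi)\|_p^q\dd\xi\Big)^{1/q}<\infty .
\]
Together with $\ell^\delta_0=0$, this proves \eqref{eq:regularity}.\footnote{Strong measurability is automatic. The same bound holds for a slightly larger $\gamma$, so $\ell^\delta$ is a.s.\ the $C^\gamma$-limit of its piecewise linear interpolations in the separable space $\F L_q^\kappa(\R^d)$.}
\end{proof}

Under the same hypotheses and for $\eta<1/2$, \cite[Theorem 3.3]{Fr} asserts that
\[
 \ell^\delta\in L^{p/q}\big(\Omega,\P;C^{1-\eta-q/p-\varepsilon}([0,T];\F L_q^\kappa(\R^d))\big)
\]
whenever $1\le q<(1-\eta)p$, $0<\varepsilon<1-\eta-q/p$ and $\kappa<\kappa_*-d/q$. This is contained in \eqref{eq:regularity}, because $p/q\le p$ and $q/p\ge1/p$. The gain in these two exponents comes from Step 3. The wider range of $\eta$ comes from Proposition \ref{prop:moment}, which has no counterpart of the requirement $1-\eta>1/2$ of stochastic sewing.

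We also obtain \cite[Corollary 3.5]{Fr}, with the same improvements.

\begin{Corollary}\label{cor:G}
Under the hypotheses of Theorem \ref{thm:main}, let
\[
 G^\delta_t(A)=\int_0^t\int_0^t\rho_{r_1}^\delta\rho_{r_2}^\delta\,\1_A(X_{r_2}-X_{r_1})\dd r_1\dd r_2 .
\]
Then $G^\delta\in L^{p/2}(\Omega,\P;C^\gamma([0,T];\F L_q^\kappa(\R^d)))$ for all $q\in[1,p/2]$, $0<\gamma<1-\eta-1/p$ and $\kappa<2\kappa_*-d/q$.
\end{Corollary}

\begin{proof}
Since $\widehat G^\delta_t=|\widehat\ell^\delta_t|^2$, we have $[\widehat G^\delta_\cdot(\xi)]_\gamma\le2T^\gamma M(\xi)^2$, and $\|M(\xi)^2\|_{p/2}\lesssim\langle\xi\rangle^{-2\kappa_*}$. Now argue as in Step 3.
\end{proof}

\subsection{The unweighted occupation measure}

For $\delta=0$ there is no weight to freeze, and \cite[Remark 3.4]{Fr} observes that the first entry of the minimum in $\kappa_*$ can be dropped. Step 2 gives this at once if $a\zeta-1\le a$. The general case follows from the sharper bound \eqref{eq:moment1}.

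\begin{Proposition}\label{prop:unweighted}
Assume (A1)--(A3), $H<\zeta$, and \eqref{eq:rho2} with $\delta=0$ and $\eta\in(0,1/2)$. Then the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:G} hold with $\kappa_*=\frac{\eta}{\zeta+\eta}\big(\frac\zeta H-1\big)$. Condition \eqref{eq:rho1} is not needed.
\end{Proposition}

\begin{proof}
It suffices to prove \eqref{eq:Fourier} for $|\xi|\ge1$. The first term in \eqref{eq:freeze} vanishes. With $a$ and $h$ from \eqref{eq:a}, Steps 1 and 2 then give $\tau\theta_p(h)\lesssim\tau^{1-\eta}|\xi|^{-\kappa_*}$. Using $\mathrm e^{-cx^2/2}\lesssim x^{-2\eta/H}$ and \eqref{eq:rho2} in \eqref{eq:freeze}, we also find
\[
 \theta_{p/2}(v)\lesssim|\xi|v^\zeta+|\xi|^{-2\eta/H}v^{-2\eta}.
\]
Let $h'=\tau|\xi|^{-2a}\le h$. Since $\theta_{p/2}$ is non-increasing and $2\eta<1$,
\begin{align*}
 \tau\int_0^h\theta_{p/2}(v)\dd v\le\frac{\tau h}{h'}\int_0^{h'}\theta_{p/2}(v)\dd v
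 &\lesssim\tau^{2-2\eta}|\xi|^{-a}\big(|\xi|^{1-2a\zeta}+|\xi|^{4a\eta-2\eta/H}\big)\\
 &=\tau^{2-2\eta}|\xi|^{-2\kappa_*}\big(|\xi|^{-1-a}+|\xi|^{-a(1-2\eta)}\big).
\end{align*}
The last bracket is at most $2$, so \eqref{eq:moment1} yields \eqref{eq:Fourier}.
\end{proof}

For uniformly non-degenerate noise, a different lag gives a better index.

\begin{Example}
Assume (A1)--(A3) with $H<\zeta$ and $\rho$ equal to a positive constant, and let $\delta=0$ and $\eta\in(0,1/2)$. Then \eqref{eq:regularity} holds with $\kappa_*=\min\{\eta/H,\ \zeta/H-1\}$. In particular, $X$ has a jointly H\"older continuous local time if
\[
 H\max\Big\{2d,\ \frac{d+1}\zeta\Big\}<1 .
\]
The condition in \cite[Example 3.8]{Fr} has the sum of these two numbers in place of their maximum.
\end{Example}

\begin{proof}
Let $|\xi|\ge1$, $a\in(1/\zeta,1/H)$ and $h=T|\xi|^{-a}$. At $v=h$, the exponential in \eqref{eq:freeze} decays faster than any power of $|\xi|$, so $\theta_p(h)\lesssim|\xi|^{1-a\zeta}$. We use the trivial bound $\tau$ if $\tau\le h$, and \eqref{eq:moment1} with $\theta_{p/2}\le1$ otherwise. This gives
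\[
 \big\|\widehat\ell^0_{s,t}(\xi)\big\|_p\lesssim\tau|\xi|^{1-a\zeta}+\min\{\tau,\sqrt{\tau h}\}\lesssim\tau^{1-\eta}\big(|\xi|^{1-a\zeta}+|\xi|^{-a\eta}\big).
\]
The first assertion follows from Step 3 with $a$ close to $1/H$. For the second, take $q=1$ and $\eta$ close to $1/2$, so that $\kappa_*>d$. By Fourier inversion, $\F L_1^\kappa(\R^d)$ embeds into the bounded $\kappa$-H\"older functions for $\kappa\in(0,1)$, which completes the proof.
\end{proof}

\end{document}
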